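\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{st}{1.5ex}{1.5ex}{\itshape}{}{\bfseries}{~:}{.5em}{\thmnumber{#2.~}\thmname{#1}\thmnote{ {\normalfont[#3]}}}
\newtheoremstyle{rk}{1.5ex}{1.5ex}{}{}{\bfseries}{~:}{.5em}{\thmnumber{#2.~}\thmname{#1}}
\theoremstyle{st}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{conj}{Conjecture}
\theoremstyle{rk}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\case#1{\medskip\par\noindent{\bf #1}\ }

\begin{document}

\centerline{\Large\bf Normally $\zeta$-reversible profinite groups are abelian}\vspace{1cm}\par
\begin{center}
Claude\\
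Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract :} A profinite group is normally $\zeta$-reversible when the Dirichlet series which counts its open normal subgroups is the inverse of the series built from the M\"obius function of their lattice. Cimetta and Lucchini have conjectured that such a group is pronilpotent. I prove this conjecture, and determine these groups completely~: they are the torsion free abelian ones. Part of the proof also shows that $\Z^d$ is characterized, among finitely generated residually finite groups, by its number of normal subgroups of each index.\vspace{2ex}\par}
{\footnotesize {\bf AMS Subject classification :} 20E07, 20E18, 20D05, 11M41.\par}

\section{Introduction}
All the profinite groups in this note are assumed to have finitely many open normal subgroups of each index, as the finitely generated ones do. Such a group $G$ gives rise to two formal Dirichlet series
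$$\zeta_G(s)=\sum_N|G:N|^{-s},\qquad P_G(s)=\sum_N\mu(N,G)\,|G:N|^{-s},$$
where $N$ runs through the lattice of open normal subgroups of $G$, and $\mu$ is the M\"obius function of this lattice. The first one is the normal zeta function of \cite{GSS}. The second one, studied in \cite{DeL}, plays for normal generation the part that Mann's series \cite{Mann} plays for generation. The group $G$ is called {\em normally $\zeta$-reversible} if $\zeta_G(s)P_G(s)=1$. This is the counterpart for normal subgroups of a condition introduced by Damian and Lucchini \cite{DaL}. It was investigated by Cimetta and Lucchini \cite{CL}, who stated the following~:

\begin{conj}[L. Cimetta, A. Lucchini] A normally $\zeta$-reversible profinite group is pronilpotent.
\end{conj}

They obtained three cases of it~:

\begin{thm}[L. Cimetta, A. Lucchini] Let $G$ be a finitely generated normally $\zeta$-reversible profinite group. If $G$ is prosolvable, or perfect, or if all its non-abelian composition factors are alternating, then $G$ is pronilpotent.
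\end{thm}

I prove the conjecture in general, with a stronger conclusion~:

\begin{thm}\label{main} A profinite group is normally $\zeta$-reversible if and only if it is isomorphic to $\prod_p\Z_p^{d_p}$, for some integers $d_p\geq 0$.
\end{thm}

\begin{rem} The idea of examining the coefficient of index $|S|^2$, for a suitable simple quotient $S$, and of deducing a quotient of this order with a unique minimal normal subgroup, comes from \cite{CL}. Here I first show that the nilpotent quotients are abelian. This makes the resulting equations between orders of simple groups tight enough to be ruled out, by adapting the method of Artin and of Kimmerle, Lyons, Sandling and Teague \cite{KLST}. This last step uses the classification of finite simple groups.
\end{rem}

Section~2 gives formulae for the two series, and Section~3 deals with pro-$p$-groups. Section~4 contains the arithmetic of simple groups, and Theorem~\ref{main} is proved in Section~5.

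\section{The two series}
Subgroups of profinite groups are closed, and homomorphisms are continuous. In particular $G'$ denotes the closed derived subgroup of $G$.

\begin{nota} Set $d_p=\dim\Hom(G,\F_p)$, and $A=\prod_p\Z_p^{d_p}$. Let $\cM$ be the set of open normal subgroups $M$ of $G$ such that $G/M$ is non-abelian simple.
\end{nota}

Recall from \cite{GSS} that $\zeta_A(s)=\prod_p\prod_{i=0}^{d_p-1}(1-p^{i-s})^{-1}$. The next formula is known (see \cite{DeL,CL}).

\begin{prop}\label{P} $P_G(s)=\zeta_A(s)^{-1}\prod_{M\in\cM}\big(1-|G:M|^{-s}\big)$.
\end{prop}
\begin{proof} If $\mu(N,G)\neq0$, then $N$ is an intersection of maximal open normal subgroups. Such an intersection is given by a subspace of each $\Hom(G,\F_p)$, of dimension $i_p$ say, and by a subset of $\cM$, of size $j$ say. The interval $[N,G]$ is then a product of subspace lattices and of a boolean lattice, so $\mu(N,G)=(-1)^j\prod_p(-1)^{i_p}p^{i_p(i_p-1)/2}$. The result follows from the Gaussian binomial theorem.
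\end{proof}

\begin{nota} Let $\cK$ be the set of open subgroups of $G'$ which are normal in $G$. For $K\in\cK$ and $X=G/K$, set
$$n_K=|X'|\,|X:Z(X)X'|,\qquad w_K=\big|\Hom\big(A,Z(X)\cap X'\big)\big|.$$
\end{nota}

These are positive integers. Indeed $X'$ is finite, so some open normal subgroup of $X$ meets it trivially, and such a subgroup is central. The following way of sorting normal subgroups is used in \cite{GSS} for nilpotent groups of class~2.

\begin{prop}\label{Z} If $G/G'\cong A$, then $\zeta_G(s)=\zeta_A(s)\sum_{K\in\cK}w_Kn_K^{-s}$.
\end{prop}
\begin{proof} Fix $K\in\cK$, and set $X=G/K$, $Z=Z(X)$, $D=Z\cap X'$. The open normal subgroups $N$ of $G$ with $N\cap G'=K$ correspond to the open subgroups of $Z$ which meet $D$ trivially. Any open subgroup of $A$ is isomorphic to $A$. Hence $Z/D\cong A$, and $Z\cong A\times D$. The subgroups to be counted are therefore the graphs of the homomorphisms $B\to D$, where $B$ is open in~$A$. For each $B$ there are $w_K$ of them, and their index in $X$ is $|X:Z||D||A:B|=n_K|A:B|$.
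\end{proof}

\section{The case of pro-$p$-groups}
\begin{thm}\label{prop} Let $P$ be a pro-$p$-group, and let $F=\Z_p^d$. If $\zeta_P=\zeta_F$, then $P\cong F$.
\end{thm}
\begin{proof} Counting subgroups of index $p$ shows that $P/P'\cong F/L$, where $L\leq pF$. So for each $i$, the number of normal subgroups of $P$ with non-abelian quotient of order $p^i$ is equal to the number of subgroups of index $p^i$ of $F$ which do not contain $L$. If $P$ is abelian, this gives $L=0$.

Otherwise, let $p^n$ be the least order of a non-abelian quotient of $P$, and let $\nu>0$ be the above number for $i=n$. Then $n\geq3$, $d\geq 2$, and $L\leq p^{n-1}F$. Moreover $|L+p^nF:p^nF|=p^j$, with $1\leq j\leq d$. A subgroup of index $p^n$ of $F$ which does not contain $L$ has a cyclic quotient. There are $p^{nd}(1-p^{-j})$ homomorphisms $F\to\Z/p^n$ which are non-zero on $L$, and they are all surjective. Thus
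\begin{equation}\label{nu}\nu=p^{n(d-1)}\,\frac{1-p^{-j}}{1-p^{-1}}\geq p^{n(d-1)}.\end{equation}

Now let $P/N$ be non-abelian of order $p^n$. Its proper quotients are abelian, so its derived subgroup has order $p$, and its center is cyclic. Set $K=N\cap P'$, $X=P/K$, and $Z=Z(X)$. Commutation in $X$ gives an alternating form on $F/pF$, of rank $2r>0$ say. This form is defined up to a scalar, and it determines $K$. Moreover $|X:Z|=p^{2r}$, and $Z/X'=F_1/L$, where $pF\leq F_1\leq F$.

The group $N/K$ is the kernel of a surjection $\chi:Z\to\Z/p^u$ which is non-zero on $X'$, where $u=n-2r$. The map $p\chi$ factors through $F_1/L$. As $F_1$ is free, it is induced by $p\chi'$, for some $\chi':F_1\to\Z/p^u$. Since $L\leq p^{n-2}F_1\leq p^uF_1$, the map $\chi'$ can be viewed as a map on $Z/X'$. Then $\chi-\chi'$ has order $p$, and is non-zero on $X'$. Its kernel yields a non-abelian quotient of order $p^{2r+1}$. Hence $n=2r+1$, and $N/K$ is a complement of $X'$ in $Z$. The number of such complements is $|\Hom(F_1/L,\F_p)|=p^d$. It follows that $\nu=p^d\kappa$, where $\kappa$ is the number of subgroups $K$ which occur.

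The number of alternating forms of rank $2r$ on $\F_p^d$ is the number of surjections $\F_p^d\to\F_p^{2r}$, divided by $|Sp_{2r}(p)|$. So $(p-1)|Sp_{2r}(p)|\,\kappa<p^{2rd}$, and (\ref{nu}) gives $(p-1)|Sp_{2r}(p)|<p^{2r+1}$. This forces $p=2$, $r=1$, $n=3$, and
\begin{equation}\label{kappa}\kappa=2^{2d-2-j}(2^j-1)\geq2^{2d-3}.\end{equation}

Let $P^4$ be the subgroup generated by fourth powers. Let $\mathcal{W}$ be the vector space of forms $(x,y)\mapsto\theta([x,y])$ on $F/2F$, where $\theta:P'\to\F_2$ is a $P$-invariant homomorphism vanishing on $P'\cap P^4$. I claim that $\kappa$ is the number of forms of rank 2 in $\mathcal{W}$. The forms met above lie in $\mathcal{W}$, as the non-abelian groups of order 8 have exponent 4. Conversely, suppose that $\theta$ gives a form of rank 2, and set $Y=P/P^4\ker\theta$. Then $|Y'|=2$ and $Y/Y'\cong(\Z/4)^d$. Choose generators $x_1,\ldots,x_d$ of $Y$ such that $x_3,\ldots,x_d$ are central. The central subgroup $\langle x_1^2,x_2^2,x_3,\ldots,x_d\rangle$ has order at most $4^{d-1}$, which is the order of its image in $Y/Y'$. So the quotient of $Y$ by this subgroup is non-abelian of order 8, and the claim follows.

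The forms of rank 2 on $F/2F$ correspond bijectively to the planes in the dual space $E$. Their total number is the odd integer $(2^d-1)(2^{d-1}-1)/3$. If $\kappa$ were equal to it, then (\ref{kappa}) would give $j=2d-2$, hence $d=j=2$, and $3=1$. So $\mathcal{W}$ lies in a hyperplane. In other words, there is a non-zero alternating form on $E$ for which the $\kappa$ planes are isotropic. At least $\frac16\cdot\frac34\,2^d\cdot2^{d-1}=2^{2d-4}$ planes are not isotropic. Hence $\kappa<2^{2d-1}/3-2^{2d-4}<2^{2d-3}$, contrary to~(\ref{kappa}).
\end{proof}

\section{Orders of simple groups}
From now on, {\em simple} means finite, non-abelian and simple. The $p$-part of an integer $n$ is denoted by $n_p$. A simple group {\em has characteristic $p$} if it is isomorphic to a group of Lie type over a field of characteristic $p$ (a few groups have two characteristics). The Tits group is counted as sporadic, and $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ are only viewed as $L_2(9)$, $U_3(3)$, $L_2(8)$.

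By Theorem 3.6 of \cite{KLST}, for any simple group $L$ and any prime $r$
\begin{equation}\label{sylow}|L|_r^2<|L|.\end{equation}

The following facts can be read off Section~5.1 of \cite{KL}. Let $L$ be of Lie type over $\F_q$, where $q=p^f$. Let $\rho$ be the rank of the ambient algebraic group, and $N$ its number of positive roots. Then
$$|L|=\frac1d\,p^\lambda\prod_j\Phi_j(p)^{e_j},\qquad |\Out(L)|=dfg,$$
where the $\Phi_j$ are the cyclotomic polynomials, $d$ is the order of the group of outer diagonal automorphisms, and $g$ divides 6. Let $\omega$ be the largest $j$ such that $e_j>0$, and let $\sigma$ be the rank of the $BN$-pair of $L$.
\begin{enumerate}
\item[(a)] $p^\lambda=q^N$ and $q^{2N+\rho}/2d<|L|<q^{2N+\rho}$ (read $\sqrt q$ for $q$ here, for the Suzuki and Ree groups). In particular $|L|<|L|_p^3$.
\item[(b)] $|\Out(L)|\leq2\lambda$, and $|\Out(L)|_\ell\leq\lambda$ for any prime $\ell\geq5$. It follows that $|\Out(L)|<\log_2|L|$, and this holds for the other simple groups as well.
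\item[(c)] $e_\omega=1$, $\;2\lambda=\sigma\omega$, $\;\sigma\leq\omega$, and $2f\leq\omega$.
\end{enumerate}
By Zsigmondy's theorem, if $j\geq3$ and $p^j\neq64$, there is a {\em primitive prime for~$j$}, that is, a prime modulo which $p$ has order $j$. It is congruent to 1 modulo $j$. Such a prime $\ell$ divides $\Phi_i(p)$ only when $i/j$ is a power of $\ell$. When $\omega\geq 3$, a primitive prime $\ell$ for $\omega$ will be called a {\em top prime} of $L$. Then $\ell\geq5$, $\ell\nmid|\Out(L)|$, and $|L|_\ell=(p^\omega-1)_\ell$. Top primes exist unless $L=L_2(p)$ or $p^\omega=64$. Let $\cT$ be the set of groups with $p=2$ and $\omega\leq6$, namely
\begin{gather*}
L_2(4),\ L_2(8),\ L_3(2),\ L_3(4),\ L_4(2),\\
L_5(2),\ L_6(2),\ U_4(2),\ Sp_6(2),\ \Omega_8^+(2).
\end{gather*}
Let $\cL$ consist of the sporadic groups, the groups $A_n$ for $7\leq n\leq16$, and
$$L_3(3),\ L_4(3),\ U_3(3),\ U_3(4),\ U_3(7),\ U_3(8),\ U_4(3),\ U_5(2),\ Sp_6(2).$$
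I will also use Table~1 of \cite{Zav}, which lists the simple groups whose prime divisors are less than 100, with their factorized orders.

\begin{defn} A simple group $L$ is called plain if the largest prime divisor $\ell$ of $|L|$ satisfies $|L|_\ell=\ell$, $\;\ell\nmid|\Out(L)|$, and $|L|\leq2^{\ell^2}$.
\end{defn}

The groups in $\cT\cup\cL$ are plain. So are $L_5(3)$, and $L_2(q)$ when $q$ is prime or $q\leq27$. By \cite{Ram}, the interval $(n/2,n]$ contains at least two primes if $n\geq11$, and at least five if $n\geq41$. Hence for $n\geq 5$, the largest prime $\ell\leq n$ is at least $(n+3)/2$, and
\begin{equation}\label{alt}|A_n|=3\cdot4\cdots n<\ell^{\,n-2}.\end{equation}
In particular all the simple alternating groups are plain.

\begin{lem}\label{large} Let $r$ be a prime, and let $L$ be a simple group which does not have characteristic $r$, and is not isomorphic to any $L_2(q)$. Set $\beta=\max\big(\sqrt{2\log_2|L|},\,|\Out(L)|_r^2\big)$. If $|L|<\beta|L|_r^3$, then $L\in\cL$, and $r$ is a divisor of $|L|$ in $\{2,3,5,13\}$.
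\end{lem}
\begin{proof} Since $|A_n|_r\leq2^{n-2}$, the inequality fails for $A_n$ if $n\geq19$. It fails for the Suzuki and Ree groups, by their order formulae. For the other groups of Lie type, a Sylow $r$-subgroup normalizes a maximal torus (\cite{SS} II.5.19). So $|L|_r\leq(q+1)^\rho|W|_r$, where $W$ is the Weyl group, and (a) gives
$$q^{2N+\rho}<2d\beta\,(q+1)^{3\rho}|W|_r^3.$$
This leaves $\rho=2$ and $q\leq256$, or $\rho=3$ and $q\leq9$, or $\rho\leq5$ and $q\leq3$. The finitely many remaining groups are checked on their factorized orders. Outside $\cL$, the groups of Lie type closest to satisfying the inequality are $PSp_4(7)$, $P\Omega_8^+(3)$, $L_3(9)$ for $r=2$, and $\Omega_8^+(2)$ for $r=3$. For them $|L|/|L|_r^3$ exceeds $8,72,20,12$, while $\beta$ is at most $7.4,\,64,\,16,\,9$, respectively.
\end{proof}

\begin{prop}\label{A} Let $S$ and $U$ be simple groups, let $k\geq1$, and let $c$ be a divisor of $|\Out(U)|$. Then $|S|^2\neq kc\,|U|^k$.
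\end{prop}
\begin{proof} Suppose that $m^2=e|U|^k$, where $m=|S|$ and $e=kc$. Invariants of $S$ and $U$ will carry the corresponding subscript when necessary. If a prime $\ell$ divides $m$ but not $|U|$, then $\ell^2\leq kc_\ell$. I start with five observations.
\begin{enumerate}
\item[(i)] {\em If $U$ is plain, then $k\geq2$.} Indeed $c|U|$ is not a square.
\item[(ii)] {\em If $S$ is plain, then $k\leq2$.} It suffices to see that the largest prime divisor $\ell$ of $m$ divides $|U|$. If not, as $|U|>4^{c_\ell}$ by (b) and (\ref{sylow}), one gets $m^2>4^{\ell^2}$.
\item[(iii)] {\em If $S$ has characteristic $r$ and a top prime $\ell$, and if $|U|_r\geq r^{c_\ell}$, then $\ell$ divides $|U|$.} Otherwise $\ell^2\leq kc_\ell\leq2\lambda_S\leq\omega_S^2$, whereas $\ell>\omega_S$.
\item[(iv)] {\em If $k=2$, then $m=t|U|$, where $t$ is an even integer and $t^2=2c$.}
\item[(v)] {\em If one of $S$, $U$ has characteristic $r$, then the other one satisfies the inequality of Lemma~\ref{large}.} If $U$ has characteristic $r$, then $m^2<e\,m_r^6$ by~(a), and $e\leq2\log_2m$ by (b). Thus
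\begin{equation}\label{mr}m<m_r^3\sqrt{2\log_2m}.\end{equation}
If $S$ has characteristic $r$, then $e|U|^k<e_r^3|U|_r^{3k}$. So $|U|<e_r^{2/k}|U|_r^3$, and $e_r^{2/k}\leq\max(3,c_r^2)$.
\end{enumerate}

\case{Case 1~: $S$ and $U$ have a common characteristic $p$.} If $U$ has a top prime, then $\omega_U\leq\omega_S$. If $S$ has one, then $\omega_S\leq\omega_U$, by (iii) and (b). So if one of the two groups has no top prime, then either $S=U=L_2(p)$, which is absurd, or both lie in $\cT$. In the latter case $k=2$ by (i) and (ii), and $t=2$ as $c$ divides 12. But no two orders in $\cT$ have ratio 2.

Hence $\omega_S=\omega_U=\omega\geq3$, and a common top prime $\ell$ satisfies $m_\ell=|U|_\ell$ and $\ell\nmid c$. This forces $k=2$. By (c), $t_p=p^a$, where $a=(\sigma_S-\sigma_U)\omega/2$. If $a>0$, then $a\geq2$ and $a\geq f_U$. So $4^a\leq t_p^2\leq6f_U\leq6a$, which is impossible. Thus $\sigma_S=\sigma_U=\sigma$, and $p$ is odd since $t$ is even.

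Let $\psi$ be the second largest $j$ such that $e_j>0$. Then $\psi\geq\max(2,f,\omega/3)$. If $\psi_S\neq\psi_U$, a primitive prime $\ell$ for the larger of the two divides exactly one of $m$ and $|U|$. So it divides $t$ but not $|U|$, hence it divides $f_U$. This is impossible, as $\ell>\psi_U\geq f_U$. So $\psi_S=\psi_U$. Now for $p$ odd, the values of $\omega/(\omega-\psi)$ are as follows (with ${}^2D_3={}^2A_3$)~:
$$\begin{array}{c|l}
\sigma+1&A_\sigma,\ {}^2D_{\sigma+1}\\
\sigma+\frac12&{}^2A_{2\sigma},\ {}^2G_2\\
\sigma&B_\sigma,\ C_\sigma,\ G_2,\ {}^3D_4
\end{array}\qquad
\begin{array}{c|l}
\sigma-\frac12&{}^2A_{2\sigma-1}\ (\sigma\geq3)\\
\sigma-1&D_\sigma,\ F_4,\ {}^2E_6\\
\leq\sigma-2&E_6,\ E_7,\ E_8
\end{array}$$
As $m\neq|U|$, the groups $S$ and $U$ are two different entries of one line of the next table, for a suitable power $q$ of $p$.
$$\begin{array}{l|c|l}
&j&e_j\\\hline
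A_\sigma(q^2),\ {}^2D_{\sigma+1}(q)\quad(\sigma\geq2)&\omega/2&\text{differ by }1\\
{}^2A_2(q),\ {}^2G_2(q)&\omega/3&2,\ 1\\
B_2(q^3),\ G_2(q^2),\ {}^3D_4(q)&\omega/3&1,\ 2,\ 0\\
D_4(q^2),\ F_4(q)&2\omega/3&2,\ 1\\
D_4(q^3),\ {}^2E_6(q)&2\omega/3&2,\ 1\\
F_4(q^3),\ {}^2E_6(q^2)&5\omega/9&0,\ 1
\end{array}$$
In each line, a primitive prime $\ell$ for $j$ divides neither $|\Out(S)|$ nor $|\Out(U)|$, and $j\ell>\omega$. So $m_\ell\neq|U|_\ell$ and $\ell\nmid t$, a contradiction.

\case{Case 2~: $S=L_2(R)$ and $U=L_2(q)$, where $R=r^h$, $q=p^f$, and $r\neq p$.} Here $d=\gcd(2,q-1)$, and $c$ divides $df$. Note first that $k\leq2$ if $p=2$. Indeed if $h>1$, then $m_2\leq2(\sqrt R+1)$, so $R\leq27$ by (\ref{mr}) for the prime 2. Thus $S$ is plain whatever $h$ is.

In general $m_p$ divides $R+\varepsilon$, for some $\varepsilon=\pm1$. Hence
\begin{equation}\label{z}(R+\varepsilon)^2=zq^k,\end{equation}
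where $z$ is a multiple of $e_p$. As $(R+1)^3<4m$, it follows that
\begin{equation}\label{zb}z^3<16kf/d^{\,k-1}\leq32f/d.\end{equation}
Similarly $y=|U|_r$ divides $q\pm1$, and $R^2=e_ry^k$.

Suppose that $z\geq2$. Then $R^2>q^k$. Reducing (\ref{z}) modulo $\min(R,y)$ gives $z\equiv\pm1$, so $\min(R,y)\leq z+1$. If $k=1$, then $q\leq z+6$ or $q<df(z+1)$. So $q\leq16$ by (\ref{zb}), contrary to (i). If $k\geq2$, then $y\leq R$, so
$$q<e_r^{1/k}(z+1)\leq\sqrt{2df}\,(z+1).$$
By (\ref{zb}), this leaves $q\in\{4,5,8,9,16\}$. If $q$ is 5 or 9, then (\ref{zb}) gives $k\leq5$, so $m$ has no prime divisor greater than 5, and $S$ is plain. Hence $k=2$ and $t=2$ in all cases. But none of $120$, $720$, $1008$, $8160$ is the order of a simple group.

Suppose now that $z=1$. Then $p\nmid e$, and $R+\varepsilon$ is a power of $p$. If $p=2$, it follows that $k=1$. If $p$ is odd, then $R$ is a power of 2. As 8 and 9 are the only consecutive proper powers (\cite{Mih}), $R+\varepsilon$ is $p$ or 9, and $k\leq2$. If $k=2$, then $q=R+\varepsilon$, and $t=2(R-\varepsilon)/(R+2\varepsilon)$ is not an even integer. So in any case $k=1$, and $q=(R+\varepsilon)^2$. Now $q+1$ is congruent to 2, 1, 5 modulo $R$, $R+\varepsilon$, $R-\varepsilon$ respectively. The odd divisor $(q+1)/d$ of $m^2$ therefore divides 25, and $q\in\{4,9,49\}$. In these cases $c|U|$ is not a square.

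\case{Case 3~: all the other pairs.} I show first that $k=2$, and that one of the two groups lies in $\cL$. If neither is of Lie type, then both are plain, so $k=2$ and $t=2$. They cannot both be alternating, so one of them is sporadic.

Otherwise, by (v) and Lemma~\ref{large}, one of the two groups lies in $\cL$, and the other one has characteristic $r\in\{2,3,5,13\}$. Call them $L$ and $M$ respectively. Then $r$ divides $|L|$. If $M$ has no top prime, or if $M=L_5(3)$, then both groups are plain, and $k=2$. If not, let $\ell$ be a top prime of $M$. It divides $|L|$~: this is clear if $M=U$, and follows from (iii) if $M=S$, since then $c_\ell=1$. So $5\leq\ell\leq71$. In this range $\ell^2$ divides $r^{\ell-1}-1$ only for $(r,\ell)=(3,11)$, which would mean that $M=L_5(3)$. Thus $|M|_\ell=\ell$. This gives $k\geq2$ if $M=U$, and $k\leq2$ if $M=S$. The opposite inequality holds because $L$ is plain.

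Next, $S$ and $U$ have the same prime divisors. For suppose that a prime $\ell$ divides $t$ but not $|U|$. As $c$ is even, $U$ is not a Suzuki group, so $\ell\geq5$. Then $U$ is of Lie type with $\ell^2\mid f_U$, and $S\in\cL$. A top prime of $U$ is congruent to 1 modulo $\ell^2$, hence greater than 71, and it cannot divide $m$.

So it remains to compare each group of $\cL$ with the simple groups having the same prime divisors. They all appear in Table~1 of \cite{Zav}. Their outer automorphism groups have order at most 18, so $t\in\{2,4,6\}$. None of the ratios of orders takes one of these values.
\end{proof}

\begin{prop}\label{B} Let $T$ be a simple group, and let $p$ be a prime dividing the order of its Schur multiplier. Then $p|T|$ is not a square.
\end{prop}
\begin{proof} Suppose that it is a square. If $T$ is alternating or sporadic, or has an exceptional multiplier (\cite{KL} Theorem~5.1.4), then $p\leq3$ and $T$ is plain, which is impossible. So $T$ is of Lie type over $\F_q$, and $p$ divides $d$. Then $T$ is classical or of type $E_6$, ${}^2E_6$, $E_7$. Moreover $q^N$ is a square, and the prime divisors of $d$ divide $q^2-1$. Write $d|T|/q^N$ as a product of factors $\Phi_j(q)$. Recall that $x^4+1$ is neither a square nor twice a square when $x>1$ (\cite{Mor} Chapter~4).

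Let $j$ be the largest power of 2 such that $\Phi_j(q)$ occurs. If $j\geq4$ and $\Phi_j(q)=q^{j/2}+1$ occurs once, then the odd part of this factor is prime to its cofactor in $p|T|$, so it is a square. This is impossible if $j\geq8$. It is also impossible if $N$ is odd, for then $q$ is a square. The only groups left are $L_n(q)$ and $U_n(q)$ for $n\leq5$, $PSp_4(q)$, and $P\Omega_{2n}^+(q)$ where $n\geq4$ is a power of 2.

For $P\Omega^+_{2n}(q)$, set $x=q^{n/4}$. If $n\geq 8$, consider the factor $\Phi_{3n/2}(q)=x^2-x+1$, which is prime to 3. If $n=4$, consider one of the factors $x^2\pm x+1$ which is prime to 3. This factor is prime to its cofactor, and it is not a square.

For $L_2(q)$ and $PSp_4(q)$, one has $p=2$, and $q^2-1$ or $q^2+1$ respectively would be a square. For $n=3$, one has $p=3$, and $q$ is a square. So $T=L_3(q)$, and $(q+1)(q^2+q+1)$ is a square. Then $q+1$ is a square too, which is absurd.

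For $n=4,5$, set $x=q$ in the linear case, and $x=-q$ in the unitary case. If $n=5$, then $p=d=5$, and $(x^2+1)\Phi_3(x)\Phi_5(x)$ is a square. Hence so is $x^2+1$, which is absurd. If $n=4$, then $p=2$, and both $(x^2+1)/2$ and $|x^3-1|/d$ are squares. By \cite{Mih}, $d\neq4$. So $d=2$ and $x\equiv3\pmod 4$. As $x^2\equiv1\pmod{16}$, in fact $x\equiv-1\pmod 8$. Now $x^2+x+1$ is a square or three times a square, and it is congruent to 1 modulo 8. So it is a square, a final contradiction.
\end{proof}

\begin{prop}\label{C} Let $S$ and $T$ be simple groups with the same prime divisors, such that $|S|\leq|T|$. Let $Q$ be a power of a prime $p$, and let $V$ be a non-trivial irreducible $\F_QT$-module. If $p^a\geq|V|$ and $b$ divides $Q-1$, then $|S|^2\neq p^ab\,|T|$.
\end{prop}
\begin{proof} Suppose that equality holds, and set $\delta=\dim V$. Then $p$ divides $|T|$. The assumption $|S|\leq|T|$, and (\ref{sylow}) for $S$, give
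\begin{equation}\label{Q}Q^\delta b\leq|T|,\qquad\frac{Q^\delta}{Q-1}<\frac{|T|}{|T|_p^2}.\end{equation}
Assume that $T$ has characteristic $p$. Some line of $V$ is fixed by a Sylow $p$-subgroup. Its stabilizer lies in a proper parabolic subgroup, whose unipotent radical has order at least $q^\rho$, in the notation of (a). So $V$ has at least $q^\rho>|T|/|T|_p^2$ lines, contrary to (\ref{Q}).

So $T$ does not have characteristic $p$. Let $\ell$ be a prime such that $|T|_\ell=\ell$. Then $\ell=p$ or $\ell\mid b$, and in both cases (\ref{Q}) yields
\begin{equation}\label{ell}\ell^{\,\delta+1}<|T|.\end{equation}
I use the lower bounds for $\delta$ given in 5.3.7, 5.3.8 and 5.3.9 of \cite{KL}. For $A_n$ with $n\geq9$, one has $\delta\geq n-2$, and (\ref{ell}) contradicts (\ref{alt}). For the sporadic groups, (\ref{ell}) fails for the largest prime divisor (for the Tits group, $\delta\geq8$ because of its subgroups $L_2(25)$ and $L_3(3)$). For groups of Lie type, the Landazuri--Seitz bounds and the inequality $2^\delta\leq|T|$ leave only groups among
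\begin{gather*}
L_2(q)\ (q\leq27),\ \ L_3(q),\,U_3(q)\ (q\leq4),\ \ L_n(2)\ (n\leq6),\ \ U_n(2)\ (n\leq7),\\
U_4(3),\ \ PSp_4(q)\ (q\leq7),\ \ PSp_{2n}(q)\ (n\leq4,\,q\leq3),\ \ \Omega_7(3),\ \ \Omega_8^\pm(2),\\
G_2(3),\ \ G_2(4),\ \ F_4(2),\ \ {}^3D_4(2),\ \ Sz(8).
\end{gather*}
All of them except $PSp_4(7)$ are plain. Applying (\ref{ell}) to the largest prime divisor, one is left with six groups, including $A_7$.

For $A_7$, $L_3(4)$ and $U_4(3)$, both 5 and 7 divide $pb$, so $Q>35$. As $\delta$ is at least 3, 4 and 6 respectively, this contradicts (\ref{Q}). For $PSp_4(7)$, one has $\delta\geq24$. So $Q=2$, and the second inequality in (\ref{Q}) fails. For $U_4(2)$, one has $p=5$ and $\delta\geq4$, so $S$ is a $\{2,3,5\}$-group of order divisible by $5^3$. For $\Omega_8^+(2)$, one has $\delta\geq8$, so $Q\leq9$. As $Q$ is odd and $7\mid pb$, it follows that $Q=7$, and $S$ is a $\{2,3,5,7\}$-group of order divisible by $7^5$. By \cite{Zav}, there are no such simple groups.
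\end{proof}

\section{Proof of Theorem \ref{main}}
By Proposition~\ref{P}, the group $G$ is normally $\zeta$-reversible if and only if
\begin{equation}\label{rev}\zeta_G(s)=\zeta_A(s)\prod_{M\in\cM}\big(1-|G:M|^{-s}\big)^{-1}.\end{equation}
This holds if $G\cong A$. Conversely, assume (\ref{rev}). Comparing the terms of $p$-power index shows that the largest pro-$p$ quotient of $G$ has the same normal zeta function as $\Z_p^{d_p}$. By Theorem~\ref{prop}, it follows that $G/G'\cong A$, so Proposition~\ref{Z} applies.

Say that $K\in\cK$ is {\em split} if $K=G'\cap M_1\cap\cdots\cap M_j$, for distinct $M_i\in\cM$ and $j\geq0$. Then $G/K\cong A\times\prod_iG/M_i$. So $K$ determines the $M_i$, and $w_K=1$, $n_K=\prod_i|G:M_i|$. Hence
\begin{equation}\label{ns}\sum_{K\text{ not split}}w_Kn_K^{-s}=\prod_{M\in\cM}\big(1-|G:M|^{-s}\big)^{-1}-\prod_{M\in\cM}\big(1+|G:M|^{-s}\big).\end{equation}
If $\cM$ is empty, then $\cK=\{G'\}$, so $G'=1$ and $G\cong A$.

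Suppose that $\cM$ is not empty. Choose a simple quotient $S$ of $G$ whose set of prime divisors is minimal and, for this set, whose order $m$ is minimal. Then any simple quotient of order dividing $m^2$ has the same prime divisors as $S$, and order at least $m$. So the coefficient of the right hand side of (\ref{ns}) is positive at $m^2$, and zero at every proper divisor of $m^2$. Choose $K$ not split such that $n_K=m^2$, and set $X=G/K$, $Z=Z(X)$.

If $K_1\in\cK$ contains $K$ properly, then $n_{K_1}$ is a proper divisor of $n_K$, so $K_1$ is split. An intersection of two split subgroups is split. Hence $X'$ contains a unique minimal normal subgroup $V$ of $X$, and $X/V\cong A\times T$. Here $T$ is either trivial, or simple of order at least $m$, with the same prime divisors as~$S$. Let $Y$ be the preimage in $X$ of the factor $A$. Then $Z\leq Y$, $\;YX'=X$, $\;Y\cap X'=V$, and
\begin{equation}\label{m}m^2=|V|\,|T|\,|Y:ZV|.\end{equation}

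\case{Case 1~: $V\cong U^k$, where $U$ is simple.} The group $C_X(V)$ meets $X'$ trivially, so it is equal to $Z$. Thus $X/ZV\cong(Y/ZV)\times T$ embeds in $\Out(U)\wr S_k$, and it is transitive on the $k$ factors. As $Y/ZV$ is central in this group, the stabilizer in $Y/ZV$ of one factor stabilizes all of them, and embeds in $\Out(U)$. So $|Y:ZV|=k'c$, where $k'$ divides $k$, and $c$ divides $|\Out(U)|$. If $T=1$, then $k'=k$, and (\ref{m}) contradicts Proposition~\ref{A}.

If $T\neq1$, then $T$ embeds in $S_k$, since $\Out(U)$ is solvable. So it is a primitive group of some degree $n\leq k$. Moreover $60^k\leq|U|^k\leq m^2/|T|\leq|T|$. A primitive group of degree $n$ and order greater than $4^n$ contains $A_n$ (\cite{PS}), so $T=A_n$. From $|U|^k<n^n$ it follows that $60\leq|U|<n$ and $k<n^2$. By~(\ref{m}), every prime in $(n/2,n]$ divides $k'c|U|$, which is less than $n^4$. But there are at least five such primes, and $(n/2)^5>n^4$.

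\case{Case 2~: $V$ is an elementary abelian $p$-group.} Let $\F_Q$ be the field of endomorphisms of the irreducible $X$-module $V$. The group $Y$ acts on $V$ by scalars, so $b=|Y:C_Y(V)|$ divides $Q-1$. The group $C_Y(V)$ is nilpotent. Its Hall $p'$-subgroup is normal in $X$ and meets $X'$ trivially, so it lies in $Z$. Thus (\ref{m}) becomes
$$m^2=p^ab\,|T|,\qquad\text{where }p^a\geq|V|.$$
If $T=1$, this contradicts (\ref{sylow}), since $p^a>b$. If $T$ acts non-trivially on $V$, it contradicts Proposition~\ref{C}.

So $T$ is simple, and it centralizes $V$. The group $X''$ is non-trivial, so it contains $V$, and $X'$ is perfect. Since $[Y,X']\leq V\leq Z(X')$, the three subgroups lemma shows that $Y$ centralizes $X'$. Hence $V$ is central of order~$p$, this prime divides the order of the Schur multiplier of $T$, and $Z=Z(Y)$. Commutation defines a non-degenerate alternating form on $Y/Z$ with values in $V$, so $|Y:Z|$ is a square. Now (\ref{m}) shows that $p|T|$ is a square, contrary to Proposition~\ref{B}. This completes the proof.\qed

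\section{Comments}
The counting arguments of Sections~2 and~3 also have a consequence for discrete groups~:

\begin{thm}\label{Zd} Let $\Gamma$ be a finitely generated residually finite group. If $\Gamma$ and $\Z^d$ have the same number of normal subgroups of index $n$, for every $n$, then $\Gamma\cong\Z^d$.
\end{thm}
\begin{proof} Let $G$ be the profinite completion of $\Gamma$. By Theorem~\ref{prop}, its largest pro-$p$ quotient is $\Z_p^d$, for each $p$. So $G/G'\cong A=\widehat\Z^d$, and $\zeta_G=\zeta_A$. Proposition~\ref{Z} now gives $\cK=\{G'\}$, that is, $G'=1$. Thus $\Gamma$ is a finitely generated abelian group with completion $\widehat\Z^d$.
\end{proof}

\begin{rem} This is false if one counts all the subgroups~: the fundamental group of the Klein bottle has as many subgroups of each index as $\Z^2$ (see~\cite{dSMS}).
\end{rem}

\begin{rem} Theorems~\ref{prop} and~\ref{Zd} do not depend on the classification of finite simple groups. Neither does Theorem~\ref{main} for groups without non-abelian simple quotients, in particular for prosolvable groups.
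\end{rem}

\begin{thebibliography}{99}\small
\bibitem{CL} L. Cimetta and A. Lucchini, Normally $\zeta$-reversible profinite groups, {\em Algebra Discrete Math.} 21 (2016), 24--50.
\bibitem{DaL} E. Damian and A. Lucchini, Profinite groups in which the probabilistic zeta function coincides with the subgroup zeta function, {\em J. Algebra} 402 (2014), 92--119.
\bibitem{DeL} E. Detomi and A. Lucchini, Some generalizations of the probabilistic zeta function, in {\em Ischia Group Theory 2006}, World Scientific, 2007, 56--72.
\bibitem{dSMS} M. du Sautoy, J. McDermott and G. Smith, Zeta functions of crystallographic groups and analytic continuation, {\em Proc. London Math. Soc.} 79 (1999), 511--534.
\bibitem{GSS} F. Grunewald, D. Segal and G. Smith, Subgroups of finite index in nilpotent groups, {\em Invent. Math.} 93 (1988), 185--223.
\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, {\em Proc. London Math. Soc.} 60 (1990), 89--122.
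\bibitem{KL} P. Kleidman and M. Liebeck, {\em The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{Mann} A. Mann, Positively finitely generated groups, {\em Forum Math.} 8 (1996), 429--459.
\bibitem{Mih} P. Mih\u{a}ilescu, Primary cyclotomic units and a proof of Catalan's conjecture, {\em J. Reine Angew. Math.} 572 (2004), 167--195.
\bibitem{Mor} L. J. Mordell, {\em Diophantine equations}, Academic Press, 1969.
\bibitem{PS} C. Praeger and J. Saxl, On the orders of primitive permutation groups, {\em Bull. London Math. Soc.} 12 (1980), 303--307.
\bibitem{Ram} S. Ramanujan, A proof of Bertrand's postulate, {\em J. Indian Math. Soc.} 11 (1919), 181--182.
\bibitem{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in {\em Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.
\bibitem{Zav} A. V. Zavarnitsine, Finite simple groups with narrow prime spectrum, {\em Sib. Elektron. Mat. Izv.} 6 (2009), 1--12.
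\end{thebibliography}

\end{document}
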